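# Equality and the First Gap in the Lower Bound Theorem for Flag Spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for every $k$, when the $k$-th $\gamma$-number of a flag $\mathbb F_2$-homology sphere vanishes. When it does not vanish, the $h$-vector dominates that of a suspended join of $k$ pentagons. We also show that $\gamma_k=1$ forces $\gamma_{k-1}\ge k$. Both bounds are sharp in every dimension, and both are predicted by a conjecture of Nevo and Petersen.

## 1. Introduction

### 1.1. Background

Flagness imposes strong restrictions on face numbers. Frohmader [8] proved that every flag complex shares its $f$-vector with a balanced complex. Kalai proposed a Cohen–Macaulay version of this statement, which amounts to colored Kruskal–Katona inequalities for the $h$-vector. Browder [2] established it for full-dimensional subcomplexes of certain joins of graphs. Caviglia, Constantinescu and Varbaro [3] showed that the $h$-vector of any Cohen–Macaulay flag complex is the $f$-vector of a simplicial complex.

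For spheres the $h$-vector is symmetric, and the corresponding questions concern the $\gamma$-vector. Gal [9] conjectured that this vector is nonnegative for flag spheres. Nevo and Petersen [12] proposed the following stronger statement.

**Conjecture 1.1.** *The $\gamma$-vector of a flag homology sphere is the $f$-vector of a simplicial complex.*

Choi [4] has recently proved Gal's conjecture, by way of Singer's conjecture for right-angled Coxeter groups. He also characterized the spheres with $\gamma_2=0$. This leaves two natural questions for general $k$: when does $\gamma_k$ vanish, and how small can the sphere be when it does not?

Our main theorem answers both. Below, $\beta_j(X)$ is the $j$-th $\ell^2$-Betti number of the right-angled Coxeter group with nerve $X$. For $2k\le d$, let $P_{k,d}$ be the join of $k$ pentagons and $d-2k$ copies of $S^0$.

**Theorem 1.2.** *Let $\Delta$ be a flag $\mathbb F_2$-homology $(d-1)$-sphere and let $1\le k\le d/2$.*

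**(a)** *The following are equivalent:*

1. $\gamma_k(\Delta)=0$;
2. *$\gamma_j(L)=0$ for every $j\ge k$ and every link $L$ of a face of $\Delta$, including $\Delta$ itself;*
3. *$\beta_j(X)=0$ for every $j\ge k$ and every induced subcomplex $X$ of $\Delta$;*
4. *$h_L(-1)=0$ for every link $L$ of dimension $2k-1$.*

**(b)** *If these conditions fail, then coefficientwise*
$$h_\Delta(t)\ \ge\ (1+3t+t^2)^k(1+t)^{d-2k}=h_{P_{k,d}}(t).$$
*Hence $\Delta$ has at least as many faces as $P_{k,d}$ in each dimension. In particular, it has at least $5^k2^{d-2k}$ facets.*

The $\gamma$-polynomial of $P_{k,d}$ is $(1+u)^k$, so (b) is best possible. Conjecture 1.1 predicts (b), because a complex with a face of size $k$ has at least $\binom kj$ faces of size $j$.

The case $k=0$ of the bound in (b) is due to Athanasiadis [1]. Its linear coefficient, $\gamma_1\ge k$, is a theorem of Labbé and Nevo [10]. For $k=2$, Choi's description of the equality case is more explicit than ours. Part (a) gives a homological description for all $k$.

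In Section 3 we verify the first Kruskal–Katona inequality between any two consecutive $\gamma$-numbers.

**Theorem 1.3.** *If a flag $\mathbb F_2$-homology sphere has $\gamma_k=1$ for some $k\geq 1$, then $\gamma_{k-1}\ge k$.*

This is also attained by $P_{k,d}$.

These results fall short of Conjecture 1.1, which we do not prove. They rest on Choi's theorems and on the vertex deletion and doubling techniques of Davis and Okun [7].

### 1.2. Preliminaries

**Spheres and their face numbers.** Throughout, a *sphere* is an $\mathbb F_2$-homology sphere. That is, it is a $(d-1)$-dimensional complex in which the link of each face $\sigma$, including $\emptyset$, has the $\mathbb F_2$-homology of $S^{d-1-|\sigma|}$. Put
$$f_\Delta(x)=\sum_{\sigma\in\Delta}x^{|\sigma|},\qquad h_\Delta(t)=\sum_{\sigma\in\Delta}t^{|\sigma|}(1-t)^{d-|\sigma|}=\sum_{j=0}^{\lfloor d/2\rfloor}\gamma_j(\Delta)\,t^j(1+t)^{d-2j},$$
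and set $\gamma_j=0$ for $j>d/2$. Equivalently,
$$f_\Delta(x)=\sum_j\gamma_j(\Delta)\,(x+x^2)^j(1+2x)^{d-2j}.\tag{1.1}$$
We have $f_\Delta'=\sum_v f_{\operatorname{lk}v}$ and $(1+2x)^2=1+4(x+x^2)$. Differentiating (1.1) therefore gives the known identity (see [13])
$$\sum_v\gamma_j(\operatorname{lk}v)=(j+1)\gamma_{j+1}(\Delta)+(2d-4j)\gamma_j(\Delta).\tag{1.2}$$

For a set $T$ of vertices, $X-T$ is the subcomplex of $X$ induced on the other vertices. A *non-neighbor* of $v$ is a vertex different from $v$ and not adjacent to it. In a flag complex all links are induced subcomplexes, and deleting the non-neighbors of $v$ leaves the cone $v*\operatorname{lk}v$.

**Contraction and monotonicity.** An edge $e=ab$ of a flag sphere $\Delta$ satisfies the link condition $\operatorname{lk}a\cap\operatorname{lk}b=\operatorname{lk}e$. Its contraction $\Delta/e$ is therefore a sphere, though possibly not a flag one, and
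$$h_\Delta(t)=h_{\Delta/e}(t)+t\,h_{\operatorname{lk}e}(t);\tag{1.3}$$
see [11].

We also need a special case of Stanley's monotonicity theorem [14, Theorem 2.1]. If $L$ is an induced subcomplex of $B$ and both are Cohen–Macaulay over the same field, then $h_B\ge h_L$ coefficientwise.

**$\ell^2$-Betti numbers.** We use only the following properties of the nonnegative numbers $\beta_j(X)$, defined for every finite flag complex $X$. See [7] or [6, Chapter 20].

- **(B1)** $\sum_j(-1)^j\beta_j(X)=f_X(-1/2)$.
- **(B2)** $\beta_j(v*X)=\tfrac12\beta_j(X)$ and $\beta_j(S^0*X)=0$ for all $j$. Also $\beta_j(\{\emptyset\})=0$ for $j\ge1$.
- **(B3)** For every vertex $v$ of $X$,
$$\beta_j(X-v)\le\beta_j(X)+\tfrac12\beta_j(\operatorname{lk}_Xv),\qquad \beta_j(X)\le\beta_j(X-v)+\tfrac12\beta_{j-1}(\operatorname{lk}_Xv).$$

The inequalities in (B3) come from the weakly exact sequence of the pair $(X,X-v)$, whose relative term in degree $j$ has dimension $\frac12\beta_{j-1}(\operatorname{lk}_Xv)$.

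**Theorem 1.4** (Choi [4]). *Let $\Delta$ be a flag $(d-1)$-sphere. Then $\beta_j(\Delta)=0$ whenever $2j\ne d$, and $\gamma_j(\Delta)\ge0$ for all $j$.*

When $d=2k$, (B1) and (1.1) now give
$$2^{d}\beta_k(\Delta)=\gamma_k(\Delta)=(-1)^kh_\Delta(-1),\tag{1.4}$$
which is the quantity studied by Charney and Davis [5].

## 2. Proof of the Main Theorem

### 2.1. Outline

Repeated doubling turns the nonnegativity of $\gamma$ into a comparison between a sphere and its vertex links. This comparison carries the vanishing of $\gamma_k$ to all links. Vertex deletion then carries it to all induced subcomplexes, which proves (a).

For (b) we pass to a link of dimension $2k-1$ and consider the edges $e$ with $\gamma_{k-1}(\operatorname{lk}e)>0$. Part (a) shows that the non-neighbors of every vertex span such an edge. Contracting it produces the factor $(1+t)^2+t$, which is the $h$-polynomial of a pentagon.

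### 2.2. Proof of Theorem 1.2

**Lemma 2.1.** *Let $v$ and $z$ be distinct non-adjacent vertices of a flag sphere $\Delta$. Then for every $j$,*
$$\gamma_j(\operatorname{lk}v)+\gamma_j(\operatorname{lk}z)\le2\gamma_j(\Delta).$$

*Proof.* Let $D_v\Delta$ consist of two copies of $\Delta-v$ glued along $\operatorname{lk}v$. It is flag, because $\operatorname{lk}v$ is induced. Since $\Delta-v$ is acyclic, Mayer–Vietoris shows that $D_v\Delta$ has the homology of $S^{d-1}$. Each link in $D_v\Delta$ is either isomorphic to a link in $\Delta$ or is the double of one along $v$. So $D_v\Delta$ is a flag sphere.

Counting faces gives $f_{D_v\Delta}=2f_\Delta-(1+2x)f_{\operatorname{lk}v}$. By (1.1),
$$\gamma_j(D_v\Delta)=2\gamma_j(\Delta)-\gamma_j(\operatorname{lk}v).\tag{2.1}$$

The sphere $\Delta_0=D_v\Delta$ has two non-adjacent vertices whose links are isomorphic to $\operatorname{lk}z$, namely the two copies of $z$. Doubling along one of them gives a sphere $\Delta_1$ with the same property. Continue in this way to obtain $\Delta_2,\Delta_3,\dots$. By (2.1),
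$$\gamma_j(\Delta_n)=\gamma_j(\operatorname{lk}z)+2^n\bigl(2\gamma_j(\Delta)-\gamma_j(\operatorname{lk}v)-\gamma_j(\operatorname{lk}z)\bigr).$$
The left side is nonnegative for every $n$ by Theorem 1.4, so the coefficient of $2^n$ is nonnegative. ∎

*Proof of Theorem 1.2(a).* It is convenient to allow all $k\ge1$ in the first two implications.

(1)⇒(2). A sphere is not a cone, so each vertex of a flag sphere has a non-neighbor. Lemma 2.1 and Theorem 1.4 then give $\gamma_k(\operatorname{lk}v)=0$ for every $v$. Now (1.2) gives $\gamma_{k+1}(\Delta)=0$. Iterating these two deductions proves (2).

(2)⇒(3). We induct on $d$, the case $d=0$ being (B2). Fix $j\ge k$. Theorem 1.4 and (1.4) give $\beta_j(\Delta)=0$.

Suppose $X$ is an induced subcomplex with $\beta_j(X)=0$, and let $v$ be a vertex of $X$. The complex $\operatorname{lk}_Xv$ is induced in $\operatorname{lk}_\Delta v$, so $\beta_j(\operatorname{lk}_Xv)=0$ by induction. By (B3), $\beta_j(X-v)=0$. Every induced subcomplex arises from $\Delta$ by such deletions.

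(3)⇒(4). Links are induced, so this follows from (1.4).

(4)⇒(1). Suppose $\gamma_k(\Delta)>0$. If $d>2k$, the right side of (1.2) is positive for $j=k$, so some vertex link has $\gamma_k>0$. Repeating this, we reach a link $L$ of dimension $2k-1$ with $\gamma_k(L)>0$. Then $h_L(-1)\ne0$. ∎

Now let $\Delta$ be a flag $(2k-1)$-sphere, where $k\ge1$. Call an edge $e$ *essential* if $\gamma_{k-1}(\operatorname{lk}e)>0$. When $k=1$, every edge is essential.

**Lemma 2.2.** *If a set $T$ of vertices spans no essential edge, then $\beta_k(\Delta-T)\ge\beta_k(\Delta)$.*

*Proof.* Write $T=\{w_1,\dots,w_m\}$ and put $T_i=\{w_1,\dots,w_{i-1}\}$. Let $M_i=\operatorname{lk}_\Delta w_i$. By the second inequality in (B3), it suffices to prove
$$\beta_{k-1}(M_i-T_i)=0\quad\text{for each } i.$$

The sphere $M_i$ has dimension $2k-2$, so $\beta_{k-1}(M_i)=0$ by Theorem 1.4. If $k=1$, then $T$ is independent, so $M_i-T_i=M_i$ and we are done.

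Let $k\ge2$, and delete from $M_i$ its vertices in $T_i$, one at a time. When such a vertex $w$ is deleted, its current link is an induced subcomplex of $\operatorname{lk}_\Delta(w_iw)$. The edge $w_iw$ is not essential, so this current link has $\beta_{k-1}=0$ by part (a). The first inequality in (B3) shows that $\beta_{k-1}$ remains zero after each deletion. ∎

**Corollary 2.3.** *If $\gamma_k(\Delta)>0$, then the non-neighbors of any vertex $v$ span an essential edge.*

*Proof.* Let $T$ be the set of non-neighbors of $v$. By (B2) and Theorem 1.4,
$$\beta_k(\Delta-T)=\tfrac12\beta_k(\operatorname{lk}v)=0.$$
On the other hand, $\beta_k(\Delta)>0$ by (1.4). Apply Lemma 2.2. ∎

The next lemma uses Stanley's theorem as in [1]. We state it without assuming flagness, since it will be applied after a contraction.

**Lemma 2.4.** *Let $v$ be a vertex of a sphere $\Sigma$ whose link $L$ is induced. Then $h_\Sigma\ge(1+t)h_L$.*

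*Proof.* The complex $B=\Sigma-v$ is a homology ball of the same dimension as $\Sigma$. In particular it is Cohen–Macaulay, and $h_\Sigma=h_B+t\,h_L$. Since $L$ is an induced Cohen–Macaulay subcomplex of $B$, we have $h_B\ge h_L$. ∎

*Proof of Theorem 1.2(b).* Put $q=1+3t+t^2$. We show by induction on $d$ that, for every $k\ge0$,
$$\gamma_k(\Delta)>0\quad\Longrightarrow\quad h_\Delta\ge q^k(1+t)^{d-2k}.$$
The case $d=0$ is trivial.

Suppose first that $d>2k$. By (1.2), some vertex $v$ has $\gamma_k(\operatorname{lk}v)>0$. Lemma 2.4 and induction give
$$h_\Delta\ge(1+t)\,h_{\operatorname{lk}v}\ge q^k(1+t)^{d-2k}.$$

Suppose now that $d=2k>0$. By (1.2),
$$\sum_v\gamma_{k-1}(\operatorname{lk}v)=k\gamma_k(\Delta)+4\gamma_{k-1}(\Delta)>0.$$
Choose $v$ whose link $L$ has $\gamma_{k-1}(L)>0$. By Corollary 2.3 there is an essential edge $e$ whose endpoints are both non-neighbors of $v$. Induction gives
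$$h_L\ge(1+t)q^{k-1},\qquad h_{\operatorname{lk}e}\ge q^{k-1}.$$

The edge $e$ is disjoint from the closed star of $v$. Thus $v$ still has link $L$ in $\Delta/e$, and $L$ is still induced there. By (1.3) and Lemma 2.4,
$$h_\Delta=h_{\Delta/e}+t\,h_{\operatorname{lk}e}\ge(1+t)^2q^{k-1}+t\,q^{k-1}=q^k.$$

The face numbers are nonnegative linear combinations of the $h$-numbers, and the number of facets is $h_\Delta(1)$. The remaining assertions follow. ∎

## 3. The Graph of Essential Edges

In this section we count essential edges and deduce Theorem 1.3. We need two elementary facts.

**Lemma 3.1.** *A flag complex $X$ with $\beta_k(X)>0$ has at least $3k$ vertices.*

*Proof.* We induct on $k$, the case $k=0$ being trivial. Let $k\ge1$. We may assume that $\beta_k$ vanishes on all proper induced subcomplexes of $X$.

If every vertex had at most one non-neighbor, then $X$ would be a join of points and copies of $S^0$, and (B2) would give $\beta_k(X)=0$. So some vertex $v$ has two non-neighbors. By minimality and (B3), $\beta_{k-1}(\operatorname{lk}_Xv)>0$. This link has at least $3(k-1)$ vertices, and $X$ has at least three more. ∎

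Write $\tau(G)$ for the least size of a vertex cover of a graph $G$. The following bound is classical.

**Lemma 3.2.** *A connected graph $G$ with $m$ edges has $\tau(G)\le(m+1)/2$.*

*Proof.* If $G$ is a tree, take the smaller class of its bipartition. Otherwise choose a vertex $v$ on a cycle, and let $c$ be the number of components of $G-v$. Then $\deg v\ge c+1$, and induction gives
$$\tau(G)\le1+\frac{m-\deg v+c}{2}\le\frac{m+1}{2}.\qquad∎$$

**Proposition 3.3.** *A flag $(2k-1)$-sphere $\Delta$ with $\gamma_k(\Delta)>0$ has at least $5k$ essential edges.*

*Proof.* For $k=1$, $\Delta$ is a cycle of length at least five. Let $k\ge2$, and let $G$ be the graph formed by the essential edges and their endpoints.

Suppose $C$ is a vertex cover of $G$. The vertices outside $C$ span no essential edge, so the subcomplex induced on $C$ has $\beta_k>0$ by Lemma 2.2. Lemma 3.1 gives
$$\tau(G)\ge3k.\tag{3.1}$$

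We claim that every vertex $v$ of $G$ has two neighbors in $G$ that are not adjacent in $\Delta$. Let $vw$ be essential and put $M=\operatorname{lk}v$. Suppose that $vz$ is inessential for every non-neighbor $z$ of $w$ in $M$.

Delete these vertices $z$ from $M$, one at a time. As in the proof of Lemma 2.2, $\beta_{k-1}$ starts at zero and remains zero. But the final complex is $w*\operatorname{lk}(vw)$, which has $\beta_{k-1}>0$ by (B2) and (1.4). This contradiction proves the claim.

Consequently $G$ has minimum degree at least two, and none of its components is a triangle. Each component thus has $m\ge4$ edges. For such $m$ we have $\lfloor(m+1)/2\rfloor\le3m/5$. Summing Lemma 3.2 over the components gives $\tau(G)\le\frac35|E(G)|$, and (3.1) completes the proof. ∎

*Proof of Theorem 1.3.* We induct on $d\ge2k$.

Suppose $d=2k$. Applying (1.2) to a vertex link gives
$$\sum_{w\in\operatorname{lk}v}\gamma_{k-1}(\operatorname{lk}(vw))=2\gamma_{k-1}(\operatorname{lk}v).$$
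Sum this over $v$ and apply (1.2) to $\Delta$. The result is
$$\sum_e\gamma_{k-1}(\operatorname{lk}e)=k\gamma_k(\Delta)+4\gamma_{k-1}(\Delta)=k+4\gamma_{k-1}(\Delta),$$
where $e$ runs over the edges. The summands are nonnegative integers, and at least $5k$ of them are positive by Proposition 3.3. Hence $\gamma_{k-1}(\Delta)\ge k$.

Suppose $d>2k$. By Theorem 1.2(a), there is a face $\sigma$ of size $d-2k$ with $\gamma_k(\operatorname{lk}\sigma)>0$. Choose $v\in\sigma$ and put $M=\operatorname{lk}(\sigma-v)$. This is a sphere of dimension $2k$, so $\beta_k(M)=0$.

Deleting from $M$ the non-neighbors of $v$ leaves $v*\operatorname{lk}\sigma$, which has $\beta_k>0$. By (B3), one of the deleted vertices, say $z$, has $\beta_k>0$ on an induced subcomplex of its link. Theorem 1.2(a) gives $\gamma_k(\operatorname{lk}_\Delta z)\ge1$. It also gives $\gamma_k(\operatorname{lk}_\Delta v)\ge1$, because $\operatorname{lk}\sigma$ is a link in $\operatorname{lk}_\Delta v$.

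The vertices $v$ and $z$ are non-adjacent in $\Delta$, and $\gamma_k(\Delta)=1$. Lemma 2.1 therefore forces both of their links to have $\gamma_k=1$. By induction, both links have $\gamma_{k-1}\ge k$. A second application of Lemma 2.1 gives
$$2\gamma_{k-1}(\Delta)\ge\gamma_{k-1}(\operatorname{lk}v)+\gamma_{k-1}(\operatorname{lk}z)\ge2k.\qquad∎$$

Finally, Theorem 1.2 lets a single induced subcomplex, of any codimension, force a lower bound on the whole sphere.

**Corollary 3.4.** *Let $k\ge 1$, and suppose that a flag $(d-1)$-sphere $\Delta$ has an induced subcomplex $E$ which is a sphere with $\gamma_k(E)>0$. Then $\gamma_j(\Delta)>0$ for all $0\le j\le k$, and $h_\Delta\ge h_{P_{k,d}}$.*

*Proof.* We have $2k\le\dim E+1\le d$. By Theorem 1.2(a) and (1.4), some link in $E$ has $\beta_k>0$. This link is induced in $\Delta$. Apply Theorem 1.2 to $\Delta$. ∎
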